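\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SM}{\mathrm{SMALL}}

\title{The $k$-cycle spaces of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $\cC(G)$ be its cycle space over $\F$, and let $\cC_k(G)$ be the subspace spanned by the cycles of length $k$. For a random graph on $n$ vertices, the question of when these spaces coincide has been answered for fixed $k$ and for $k=n$. We answer it for all lengths at once, in hitting time form. Asymptotically almost surely, at every step of the random graph process and for every $3\le k<n$, if every edge lies on a $k$-cycle, then the $k$-cycles span the cycle space when $k$ is odd, and span its even part when $k$ is even. For $k=n$ the only further obstruction comes from vertices of degree two. The case of fixed $k$ proves, for cycles, a conjecture of Dubroff and Kahn.
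\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices, and identify the subsets of $E(G)$ with the vectors of $\F^{E(G)}$. The cycles of $G$ span its \emph{cycle space} $\cC(G)$, and for $3\le k\le n$ the cycles of length $k$ span a subspace $\cC_k(G)$. Put $\cW_k(G)=\cC(G)$ if $k$ is odd. If $k$ is even, let $\cW_k(G)$ consist of the members of $\cC(G)$ with an even number of edges. Clearly $\cC_k(G)\subseteq\cW_k(G)$. We call $G$ \emph{$k$-spanned} if equality holds, and \emph{$k$-covered} if each of its edges lies on a $k$-cycle. If every edge lies on some even cycle, then $G$ must be $k$-covered in order to be $k$-spanned. Generating the cycle space by cycles of restricted lengths is a classical problem (see, e.g., \cite{BL, Hartman, Locke}).

For random graphs, the existence of cycles of all lengths has long been understood \cite{CF}. The spanning problem has been studied at the two ends of the range of $k$. DeMarco, Hamm and Kahn \cite{DHK} proved that, whatever $p$ is, the probability that $\mathbb{G}(n,p)$ is $3$-covered but not $3$-spanned tends to zero. Baron and Kahn \cite{BK} proved this for every fixed odd $k$. Dubroff and Kahn \cite{DK} extended it to the span of the copies of any fixed strictly $2$-balanced graph, which includes even cycles, and conjectured that the implication holds simultaneously at all steps of the random graph process.

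At the other end lies $k=n$. After work of Heinig \cite{Heinig} and of Christoph, Nenadov and Petrova \cite{CNP}, Hefetz and Krivelevich \cite{HK} showed that, for odd $n$, the graph $\mathbb{G}(n,p)$ is asymptotically almost surely (a.a.s.) $n$-spanned above the threshold for minimum degree three. Zhang, Sun and Cheng \cite{ZSC} treat $k=n$ in the random graph process, and random regular graphs are treated in \cite{HK2} for $k\in\{n-1,n\}$. We know of no earlier result on $\mathbb{G}(n,p)$ for the lengths between these two ends.

Our main result covers all lengths and all densities simultaneously. Recall that the random graph process adds the edges of $K_n$ one at a time, in a uniformly random order.

\begin{main}\label{th:main}
A.a.s.\ the following holds for every graph $G$ of the random graph process with at least one edge, and every $3\le k\le n$ for which $G$ is $k$-covered.
\begin{enumerate}
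\item[$(a)$] If $k<n$, then $\cC_k(G)=\cW_k(G)$.
\item[$(b)$] Let $k=n$, and let $t$ be the number of vertices of degree two. If $t=0$, then $\cC_n(G)=\cW_n(G)$. Otherwise $\cC_n(G)$ has codimension $t$ in $\cC(G)$.
\end{enumerate}
\end{main}

Theorem~\ref{th:main} contains the results of \cite{DHK, BK, HK} quoted above, and it proves the conjecture of Dubroff and Kahn for every cycle. The proof also gives explicit thresholds.

\begin{main}\label{th:threshold}
Fix $\eta>0$. Let $3\le k=k(n)<n$ and $G\sim\mathbb{G}(n,d/n)$, where $d\ge\log n+\log\log n+\omega(1)$.
\begin{enumerate}
\item[$(a)$] If $d^{k-1}\ge n\log^2n$, or if $d=\omega(\log n)$ and $d^{k-1}\ge(1+\eta)n\log(nd)$, then a.a.s.\ $G$ is $k$-spanned.
\item[$(b)$] If $d^{k-1}\le(1-\eta)n\log(nd)$, then a.a.s.\ $G$ is not $k$-spanned.
\end{enumerate}
\end{main}

The main difficulty lies in the lengths that are unbounded but close to the diameter. Such cycles are too short to hold the gadgets used for $k=n$. On the other hand, the proofs for fixed $k$ start from sparse regularity or container theorems for a fixed graph. We replace these by a dimension argument, which shows that a random neighbourhood tests a whole space of edge labellings at once (Lemma~\ref{lem:test}).

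Section~\ref{sec:prelim} collects notation and known tools and outlines the proof. Both theorems are proved in Section~\ref{sec:random}.

\section{Preliminaries and tools}\label{sec:prelim}

Logarithms are natural, $n$ is large, and constants are not optimized. All asymptotic estimates are uniform in $k$ and $d$. When a lemma has $o(\cdot)$ terms in its hypothesis, those in its conclusion depend only on them and on $n$. We write $N_G(X)$ for the external neighbourhood of a set $X$.

Give the edges of $K_n$ independent uniform labels in $[0,n]$, and let $G(d)$ consist of the edges with label at most $d$. Then $G(d)\sim\mathbb{G}(n,d/n)$, and as $d$ grows $G(d)$ runs through the random graph process.

We use the inequalities of Chernoff, Harris and Janson in their standard forms \cite{JLR}. We also need the following three results. Here $J$ is the all-ones matrix.

\begin{theorem}[Theorem 5.2 in \cite{LR}; see also \cite{FO}]\label{th:spectral}
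For every $r>0$ there is $C$ such that if $Np\ge\frac12\log N$, then with probability at least $1-N^{-r}$ the adjacency matrix $A$ of $\mathbb{G}(N,p)$ satisfies $\|A-pJ\|\le C\sqrt{Np}$.
\end{theorem}

For $d\ge Np$ this bound gives, for all vertex sets $X,Y$,
\begin{equation}\label{eq:mix}
\big|1_X^TA1_Y-p|X||Y|\big|\le C\sqrt{d|X||Y|},\qquad \sum_v(\deg(v)-Np)^2\le C^2dN.
\end{equation}

\begin{theorem}[Theorem 7.1 in \cite{DMMPS}]\label{th:ham}
Let $c$ be a sufficiently large constant. Let $G$ be a graph on $N\ge3$ vertices in which $|N_G(X)|\ge c|X|$ whenever $|X|<N/(2c)$, and any two disjoint sets of size at least $N/(2c)$ are joined by an edge. Then any two vertices of $G$ are the ends of a Hamilton path.
\end{theorem}

\begin{theorem}[a case of Theorem 3.5 in \cite{DKN}, as quoted in \cite{HK}]\label{th:link}
Let $G$ be a graph and let $n_0>3$. Suppose that any two disjoint sets of size at least $n_0/8$ are joined by an edge. Suppose also that every set $X$ with $|X|\le n_0$ keeps at least $6|X|$ external neighbours after any deletion of edges which removes at most two thirds of the edges at each vertex of $X$. Let $a_1,b_1,\dots,a_t,b_t$ be distinct vertices, where $t\le n_0/(5\log n_0)$, which include at most a tenth of the neighbours of any vertex. Then there are vertex-disjoint paths joining $a_i$ to $b_i$ for $1\le i\le t$.
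\end{theorem}

As in \cite{DHK, BK, CNP}, we work with the orthogonal complement of $\cC_k(G)$. We regard an edge set also as a function $f:E(G)\to\F$, and write $f(P)$ for its sum over the edges of $P$.

\begin{definition}
An edge set is a \emph{witness} if it meets every $k$-cycle in an even number of edges. It is \emph{trivial} if it is a cut or the complement of a cut, that is, if $f(xy)=g(x)+g(y)+c$ for some $g:V(G)\to\F$ and $c\in\F$. A \emph{reduced witness} is a smallest member of $\{F+T: T\text{ is trivial}\}$, for some witness $F$.
\end{definition}

A reduced witness contains at most half of the edges of every cut, and it meets all $k$-cycles with the same parity.

\begin{lemma}\label{lem:basic}
$(a)$ If $G$ has a $k$-cycle and every witness is trivial, then $G$ is $k$-spanned.

$(b)$ If $G$ is $k$-spanned and a new edge $e$ lies on a $k$-cycle of $G+e$, then $G+e$ is $k$-spanned.
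\end{lemma}

\begin{proof}
The space $\cW_k(G)^\perp$ consists of the cuts if $k$ is odd, and of all trivial sets if $k$ is even. For odd $k$, the complement of a cut meets every $k$-cycle oddly. This proves (a). For (b), adding the $k$-cycle to a member of $\cW_k(G+e)$ that contains $e$ gives a member of $\cW_k(G)$.
\end{proof}

Call $k$ \emph{short} if $k\le k_0:=\log n/\sqrt{\log\log n}$, and \emph{long} otherwise. The proof has four steps.
\begin{enumerate}
\item[(S1)] For short $k$, find a \emph{core}: a subgraph that contains almost all paths of each length up to $k$, and on which every witness is trivial.
\item[(S2)] Find a lower bound on the density of the $k$-covered graphs of the process.
\item[(S3)] Attach any small vertex set $S$ to a core of $G-S$, using the independence of the edges at $S$. Deduce that, above that density, no $k$-cycle contains two edges of a reduced witness.
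\item[(S4)] For long $k$, write short even cycles as sums of two $k$-cycles.
\end{enumerate}

Step (S4) uses the parity switcher of \cite{CNP}, and follows \cite{HK} in its treatment of vertices of small degree. Step (S1) borrows three ideas: bounding the number of effective random constraints by a dimension, as in \cite{HKP}; letting half of a sample define a labelling which the other half tests, as in \cite{GGR}; and rounding a vector-valued labelling on an expander, as in \cite{AKKSTV}.

\section{Random graphs}\label{sec:random}

In Sections~\ref{sec:walks}--\ref{sec:short}, $k$ is short, $\log n\le d\le2n^{0.6}$ and $p=d/n$. In particular $k=o(d)$. We set
\[
\lambda=\frac{d^{k-1}}{n},\qquad \mu_j=\min\Big\{\frac{d^j}{n},\,d^{-3/4}\Big\},\qquad s=\Big\lceil\frac{n(\log\log n)^{1/4}}{\log n}\Big\rceil .
\]
Thus $\lambda$ is roughly the expected number of $k$-cycles through an edge, and $s=o(n/k)$.

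\subsection{Walks and samples}\label{sec:walks}

\begin{lemma}\label{lem:nice}
Let $n-9s\le N\le n$ and $H\sim\mathbb{G}(N,p)$. With probability at least $1-n^{-21}$ the following hold.
\begin{enumerate}
\item[\emph{(P1)}] The adjacency matrix satisfies $\|A-pJ\|\le C\sqrt d$, and the average degree is $Np+O(1)$.
\item[\emph{(P2)}] If $1\le j\le k$ and $d^j\le n/\sqrt d$, then at least $(1-o(1))nd^j$ ordered pairs of vertices are at distance $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (P1) follows from Theorem~\ref{th:spectral} and Chernoff's inequality. By \eqref{eq:mix}, all but $o(n)$ vertices have degree within $d^{3/4}$ of $Np$. Run a breadth first search from a vertex of such a degree. Suppose that layer $i\ge1$ has size $m_i=\Theta(d^i)$, and that $O(d^i)$ vertices have been reached. Then $m_{i+1}$ is binomial with mean $Npm_i(1-O(d^{i+1}/n))$. With probability $1-n^{-30}$, its relative deviation from the mean is $O(\sqrt{\log n/d^{i+1}})$. These errors sum to $o(1)$ over $1\le i<j$, and $(Np)^j=(1-o(1))d^j$. This proves (P2).
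\end{proof}

Let $H$ satisfy (P1) and (P2). Let $\Lambda$ be the largest eigenvalue of $A$, let $\psi\ge0$ be its unit eigenvector, and let $e$ be the positive constant unit vector. All other eigenvalues have absolute value at most $C\sqrt d$. As $\|Ae-Npe\|\le C\sqrt d$, the component of $e$ orthogonal to $\psi$ has norm $O(d^{-1/2})$. Hence $\|\psi-e\|^2=O(1/d)$, and the average degree $\langle e,Ae\rangle$ is $\Lambda+O(1)$. It follows that $\Lambda^j=(1+o(1))d^j$ for $j\le k$.

Give a walk $x_0\dots x_j$ the probability $\psi(x_0)\psi(x_j)\Lambda^{-j}$. This is Parry's random walk \cite{Parry}, a stationary reversible Markov chain with stationary distribution $\pi=\psi^2$. Its transition operator $\Pi$ has norm at most $\gamma:=C\sqrt d/\Lambda=O(d^{-1/2})$ on the functions of mean zero in $L^2(\pi)$. So if $xy$ is one step of the chain and $\Phi,\Phi'$ take values in a Euclidean space, then
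\begin{equation}\label{eq:poincare}
\E\|\Phi(x)-\Phi'(y)\|^2\ge(1-\gamma)(\operatorname{Var}\Phi+\operatorname{Var}\Phi').
\end{equation}
Call $u$ \emph{typical} if $1/(2N)\le\pi(u)\le2/N$. The other vertices number $O(n/d)$ and have total probability $O(1/d)$.

Call a set of walks of length $j$ \emph{negligible} if it has $o(nd^j)$ members. A family $\cP$ of paths of length $j$ is \emph{almost complete} if the walks of length $j$ that do not traverse a member of $\cP$ form a negligible set. Let $\Gamma(\cP)$ be the graph that joins the two ends of each member of $\cP$.

\begin{definition}
A graph $\Gamma$ on a set $V$ of $(1-o(1))n$ vertices is \emph{$\mu$-mixing} if the following holds with some $\eta=o(1)$. For every $X\subseteq V$ with $|X|\ge\eta|V|$, all but at most $\eta|V|$ vertices have at least $(1-\eta)\mu|X|$ neighbours in $X$.
\end{definition}

\begin{lemma}\label{lem:walks}
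Let $H$ satisfy \emph{(P1)} and \emph{(P2)}, and consider its walks of length $j$, where $1\le j\le k$.
\begin{enumerate}
\item[$(a)$] There are $(1+o(1))nd^j$ of them, and a set of them is negligible if and only if it has probability $o(1)$. A set of edges has size $o(nd/k)$ if and only if it has probability $o(1/k)$.
\item[$(b)$] The walks that are not paths are negligible. So are those that use a given set of $o(nd/k)$ edges, and those with an end in a given set of $o(n)$ vertices.
\item[$(c)$] After a negligible set is discarded, the numbers $M(u,v)$ of walks from $u$ to $v$ satisfy $\sum_{u,v}M(u,v)^2=O(d^{2j}+nd^j)$. If $d^j\le n/\sqrt d$, they are all at most $1$.
\item[$(d)$] If $\cP$ is almost complete, then $\Gamma(\cP)$ is $\mu_j$-mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $A^j$ has non-negative entries and norm $\Lambda^j$,
\[
\sum_{u,v}\big|\psi(u)\psi(v)-1/N\big|\,A^j(u,v)\Lambda^{-j}\le2\|\psi-e\|=o(1).
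\]
This gives the claims on walks. An edge with typical ends has probability $\Theta(1/(nd))$. The other edges have total probability $O(1/d)=o(1/k)$, and by \eqref{eq:mix} they number $O(n)=o(nd/k)$.

(b) The chain returns to a typical vertex after $i\ge2$ steps with probability at most $2/N+\gamma^i$. So it repeats a vertex with probability $O(k/d+k^2/n)=o(1)$. The rest follows from (a) and stationarity.

(c) If $d^j\le n/\sqrt d$, keep one walk for each ordered pair at distance $j$, and use (a) and (P2). Otherwise write $j=j_0+i$, where $j_0\ge1$ is largest with $d^{j_0}\le n/\sqrt d$. Keep the walks whose first $j_0$ steps form a kept walk. The others have probability $o(1)$. Now $M=M_0A^i$, where $M_0\le A^{j_0}$ is a $0/1$ matrix. Splitting off the eigenvector $\psi$ gives
\[
\sum_{u,v}M(u,v)^2\le\Lambda^{2j}+(C^2d)^i\,n\Lambda^{j_0}.
\]
The last term is $O(nd^j)$ if $i\le2$. It is $O(d^{2j})$ if $i\ge3$, because $n<d^{j_0+3/2}$.

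(d) Let $M$ count the walks that are kept in (c) and traverse a member of $\cP$. Since $\|\Lambda^{-j}A^j-ee^T\|=o(1)$, we have, uniformly in $X$,
\[
\sum_u\big|(M1_X)(u)-d^j|X|/n\big|=o(nd^j).
\]
Let $\eta\ge d^{-0.05}$ tend to zero slowly enough, and let $|X|\ge\eta N$. Then all but $\eta N/2$ vertices $u$ have $(M1_X)(u)\ge(1-\eta)d^j|X|/n$. If $d^j\le n/\sqrt d$, this proves the claim. Otherwise, by (c), all but $\eta N/2$ vertices $u$ have $\sum_vM(u,v)^2\le d^{2j+0.6}/n$. By Cauchy--Schwarz, a vertex with both properties has at least $|X|^2/(4nd^{0.6})\ge d^{-3/4}|X|$ neighbours in $X$.
\end{proof}

A \emph{sample} is a random sequence of vertices in which each term, conditioned on the others, takes any given value with probability at most $2/n$. A graph $\Gamma$ induces a graph on the indices of a sample $u_1,\dots,u_b$, in which $i$ and $i'$ are adjacent if $u_iu_{i'}\in E(\Gamma)$.

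\begin{lemma}\label{lem:sample}
Let $\Gamma$ be a $\mu$-mixing graph on $V$, and let $U,U'\subseteq V$ be fixed sets of size $(1-o(1))n$. With probability $1-e^{-\omega(d)}$, a sample of length $b=\Theta(d)$ has the following properties.
\begin{enumerate}
\item[$(a)$] All but $o(b)$ terms lie in $U$. The set $Y$ of vertices of $U'$ that are adjacent to one of the terms in $U$ satisfies $1-|Y|/|V|\le\max\{e^{-(1-o(1))\mu b},o(1)\}$.
\item[$(b)$] Suppose that $\mu d\to\infty$. Then, for some $\eta'=o(1)$, any two disjoint sets of at least $\eta'b$ indices are joined by an edge. Moreover, some component contains $(1-o(1))b$ indices, and all but $o(n)$ vertices are adjacent to one of its terms.
\end{enumerate}
Part $(a)$ also holds with $\mu=1/n$ and with ``equal'' in place of ``adjacent''.
\end{lemma}

\begin{proof}
Enlarge the parameter $\eta=o(1)$ of the mixing property so that $|U|,|U'|\ge(1-\eta)|V|$.

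(a) Reveal the terms in order, and let $X$ be the part of $U'$ not yet put in $Y$. Call a step exceptional if its term is outside $U$, or if $|X|\ge\eta|V|$ and its term has fewer than $(1-\eta)\mu|X|$ neighbours in $X$. This has conditional probability at most $4\eta$. With $\xi=(\log(1/\eta))^{-1/2}$, the probability of more than $\xi b$ exceptional steps is at most $2^b(4\eta)^{\xi b}=e^{-\omega(d)}$. Otherwise
\[
1-|Y|/|V|\le\max\{2\eta,\ \eta+(1-\eta)e^{-y}\},\qquad y=(1-\xi)(1-\eta)\mu b.
\]
The second expression equals $e^{-y}(1+\eta(e^y-1))$. It is at most $e^{-(1-\sqrt\eta)y}$ if $e^y\le\eta^{-1/2}$, and at most $2\sqrt\eta$ otherwise. For the version with equality, call a step exceptional if its term is outside $U\cap U'$ or has appeared before. The same argument gives $|Y|=(1-o(1))b$.

(b) Fix $\eta'>0$. By (a), with probability $1-e^{-\omega(d)}$, all but $o(n)$ vertices are adjacent to one of $\eta'b$ given terms. Another $\eta'b$ given terms all lie among the remaining $o(n)$ vertices with probability $e^{-\omega(d)}$. Take a union bound over the at most $4^b$ choices. As $\eta'$ was arbitrary, we may let it tend to zero slowly. If no component had more than $(1-\eta')b$ indices, the components could be split into two groups of at least $\eta'b$ indices each, a contradiction.
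\end{proof}

\subsection{The core}\label{sec:core}

Throughout this subsection $\lambda\ge\frac12\log n$. Put $\ell=k-2$ and $q=\lfloor d/4\rfloor$, and note that $\mu_\ell d\to\infty$.

Let $\cP$ be a family of paths of length $\ell$ in $H$, and let $\mathbf u=(u_1,\dots,u_{2q})$ be a sequence of vertices. Let $B_\cP(\mathbf u)$ be the space of all $f\in\F^{E(H)}$ for which there are $x_1,\dots,x_{2q}\in\F$ with
\[
f(P)=x_i+x_{i'}\quad\text{whenever $P\in\cP$ joins $u_i$ to $u_{i'}$.}
\]
Suppose that, in a graph containing $H$, some vertex $v\notin V(H)$ is adjacent to all the $u_i$. Then every witness $f$ of that graph restricts to a member of $B_\cP(\mathbf u)$, with $x_i=f(vu_i)$.

The next lemma is the heart of the proof. It says that if a random constraint of this kind removes little from a space, then most of the space is trivial on a common large subgraph.

\begin{lemma}\label{lem:test}
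Let $H$ satisfy \emph{(P1)} and \emph{(P2)}, and let $\cP$ be an almost complete family of paths of length $\ell$. Let $W$ be a subspace of $\F^{E(H)}$, and let $K=o(d\log n)$ be a non-negative integer. Suppose that, for independent uniform $u_1,\dots,u_{2q}\in V(H)$,
\[
\mathbb{P}\big(\dim W-\dim(W\cap B_\cP(\mathbf u))\le K\big)\ge1/2.
\]
Then there are a subspace $W'\subseteq W$ of codimension at most $Kn/(d^{0.9}\log n)$ and a set $E'$ of $o(nd/k)$ edges such that every $f\in W'$ is trivial on $H-E'$.
\end{lemma}

\begin{proof}
Let $Q$ be the dual space of $W$. For an edge or a walk $P$, let $\varphi(P)\in Q$ be the functional $f\mapsto f(P)$, where repeated edges count with multiplicity.

\medskip\noindent\emph{Step 1: a potential.}
By Lemmas~\ref{lem:walks}(d) and~\ref{lem:sample}(b), we can fix $u_1,\dots,u_q$ so that two things hold. First, the event in the hypothesis has conditional probability at least $1/3$. Second, there is a set $I\subseteq[q]$ of indices, connected in the graph induced by $\Gamma(\cP)$, such that the set $V_1$ of vertices joined by a member of $\cP$ to some $u_i$ with $i\in I$ has size $(1-o(1))n$.

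Fix $i_0\in I$. For each $u\in V_1$, choose a chain of members of $\cP$ leading from $u_{i_0}$ to $u$ through terms indexed by $I$, and let $g(u)\in Q$ be the sum of their $\varphi$-values. For $u,u'\in V_1$, let
\[
D(u,u')=\operatorname{span}\{\varphi(P)+g(u)+g(u'):P\in\cP\text{ joins $u$ to $u'$}\}.
\]
Put $D(u,u')=0$ for all other pairs. For a sequence $\mathbf v$ of vertices, let $Z(\mathbf v)=\sum_{i<i'}D(v_i,v_{i'})$.

If $f\in W\cap B_\cP(\mathbf u)$, $i>q$ and $u_i\in V_1$, then $g(u_i)$ takes the value $x_i+x_{i_0}$ at $f$. So all members of $Z(u_{q+1},\dots,u_{2q})$ vanish at $f$. Hence $\dim Z(\mathbf v)\le K$ holds with probability at least $1/3$ for a sequence $\mathbf v$ of $q$ independent uniform vertices, and therefore also for a shorter one.

\medskip\noindent\emph{Step 2: from pairs to vertices.}
Given any sequence $\mathbf v$, select $\min\{\dim Z(\mathbf v),3K+1\}$ independent vectors, each from some $D(v_i,v_{i'})$, and charge each to its pair $\{i,i'\}$. Counting dimensions gives two facts.
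\begin{itemize}
\item Suppose that deleting the term $v_i$ lowers $\dim Z$ by $r$, to a value at most $K$. Then at least $\min\{r,K+1\}$ selected vectors are charged to pairs containing $i$.
\item Suppose that the spaces of all pairs other than $\{i,i'\}$ have a sum of dimension at most $3K$ which does not contain $D(v_i,v_{i'})$. Then $\{i,i'\}$ is charged.
\end{itemize}
Now let $\mathbf v$ consist of $q-2$ independent uniform vertices, and let $u,u'$ be two more. Put $Z_0=Z(\mathbf v)$, $Z_u=Z(\mathbf v,u)$ and $r(u)=\dim Z_u-\dim Z_0$. Call $(u,u')$ \emph{bad} if $\dim Z_0$, $r(u)$ and $r(u')$ are all at most $K$, and yet $D(u,u')\not\subseteq Z_u+Z_{u'}$. By the two facts and symmetry,
\[
\E\big[1_{\dim Z_0\le K}\min\{r(u),K+1\}\big]\le\frac{2(3K+1)}{q-1},\qquad
\mathbb{P}\big((u,u')\text{ is bad}\big)\le\frac{3K+1}{\binom q2}.
\]
By Markov's inequality, we can fix $\mathbf v$ so that $\dim Z_0\le K$ and both bounds hold conditionally, up to a factor $10$.

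Let $V_2$ be the set of typical $u\in V_1$ with $r(u)\le K$. Then $|V_2|=(1-o(1))n$ and
\begin{equation}\label{eq:sumr}
\sum_{u\in V_2}r(u)=O(Kn/d).
\end{equation}
Note that the sum is zero when $K=0$.

There are $o(n^2\log n/d)$ bad pairs. By Lemma~\ref{lem:walks}(c) and Cauchy--Schwarz, the number of walks of length $\ell$ that join bad pairs is
\[
o(nd^\ell)+o\Big(nd^\ell\sqrt{\log n/d+\log n/\lambda}\Big)=o(nd^\ell).
\]
Call a walk \emph{good} if it traverses a member of $\cP$, has both ends in $V_2$, and does not join a bad pair. The good walks have probability $1-o(1)$. A good walk $P$ from $u$ to $u'$ satisfies
\begin{equation}\label{eq:good}
\varphi(P)+g(u)+g(u')\in Z_u+Z_{u'}.
\end{equation}

\noindent\emph{Step 3: a cheap quotient.}
We factor out $Z_u$ only for $u$ in a random set. If $\ell\ge5$, put $\theta=1/d$ and $t=2$. If $\ell\le4$, put $\theta=1$ and $t=0$; in this case $d\ge n^{1/5}$. Let $U$ contain each vertex of $V_2$ independently with probability $\theta$. Put $w=1_U/\theta$, and let $\bar w$ be its mean under $\pi$. Give a walk from $u$ to $u'$ the \emph{weight} $w(u)w(u')$ times its probability.

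The variable $\bar w$ has mean $1-o(1)$ and variance at most $2/(N\theta)=o(1)$. The expected weight of the walks of length $\ell$ that are not good is at most $o(1)+(2/N+\gamma^\ell)/\theta=o(1)$, where the second term accounts for closed walks. So, using \eqref{eq:sumr}, we can fix $U$ such that $\bar w=1+o(1)$, the walks that are not good have weight $o(1)$, and $\sum_{u\in U}r(u)=O(\theta Kn/d)$. We then have
\begin{equation}\label{eq:flat}
\|\Pi^jw-\bar w\|^2_{L^2(\pi)}=o(1/k)\qquad\text{for all } j\ge t.
\end{equation}
Indeed, if $\ell\ge5$, the left side is at most $\gamma^4\bar w/\theta=O(1/d)$. If $\ell\le4$, then $w$ is the indicator of a set of probability $1-o(1)$. By \eqref{eq:flat}, the total weight of the walks of length $\ell$ is $\langle\Pi^tw,\Pi^{\ell-t}w\rangle=1+o(1)$. So the good ones have weight $1-o(1)$.

Let $Z^*=Z_0+\sum_{u\in U}Z_u$, and let $W'\subseteq W$ be its annihilator. In both cases
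\[
\dim Z^*\le K+O(\theta Kn/d)\le Kn/(d^{0.9}\log n).
\]
From now on $\varphi$ and $g$ take values in $Q'=Q/Z^*$, the dual of $W'$. By \eqref{eq:good}, the identity $\varphi(P)=g(u)+g(u')$ holds on a set of walks of weight $1-o(1)$.

\medskip\noindent\emph{Step 4: rounding.}
For $z\in Q'$, let $\delta_z\in\mathbb{R}^{Q'}$ be the corresponding unit vector, and let $\tau_z$ be translation by $z$ on $\mathbb{R}^{Q'}$. With $xy$ a step of the chain, define
\[
(Th)(y)=\E\big[\tau_{\varphi(xy)}h(x)\mid y\big].
\]
This is a self-adjoint contraction of $L^2(\pi;\mathbb{R}^{Q'})$. Put $h_0(u)=w(u)\delta_{g(u)}$ for $u\in U$ and $h_0(u)=0$ otherwise, and let $h_j=T^jh_0$. The vector $h_j(x)$ is non-negative, and the sum of its entries is $\Pi^jw(x)$. Thus $\|h_t\|\le1+o(1)$ by \eqref{eq:flat}. On the other hand, Step 3 gives
\[
\langle h_t,h_{\ell-t}\rangle=\langle h_0,T^\ell h_0\rangle\ge1-o(1).
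\]
So $\|h_j\|^2$ is non-increasing and equal to $1+o(1)$ for $t\le j\le\ell-t$. As $\ell-2t=\Omega(k)$, some $j$ with $t\le j<\ell-t$ satisfies
\begin{equation}\label{eq:energy}
\E\|\tau_{\varphi(xy)}h_j(x)-h_{j+1}(y)\|_2^2=\|h_j\|^2-\|h_{j+1}\|^2=o(1/k).
\end{equation}

By \eqref{eq:poincare} and \eqref{eq:energy}, the functions $\|h_j(x)\|_2$ and $\|h_{j+1}(x)\|_2$ have variance $o(1/k)$. Together with \eqref{eq:flat}, this shows that, outside a set of vertices of probability $o(1/k)$, the $1$-norms and $2$-norms of $h_j(x)$ and $h_{j+1}(x)$ all lie in $[0.99,1.01]$. Each of these two vectors then has an entry of size at least $0.97$, and its other entries sum to at most $0.04$.

Let $g_0(x),g_1(x)\in Q'$ be the positions of largest entries of $h_j(x)$ and $h_{j+1}(x)$. By \eqref{eq:energy},
\[
\varphi(xy)=g_0(x)+g_1(y)\qquad\text{with probability }1-o(1/k).
\]
By reversibility, $c=g_0+g_1$ satisfies $c(x)=c(y)$ with probability $1-o(1/k)$. Apply \eqref{eq:poincare} to $\Phi(x)=\Phi'(x)=\delta_{c(x)}$. It gives $1-\sum_z\pi(c^{-1}(z))^2=o(1/k)$, so $c$ equals a constant $c_0$ with probability $1-o(1/k)$. By Lemma~\ref{lem:walks}(a), we have $\varphi(xy)=g_0(x)+g_0(y)+c_0$ outside a set $E'$ of $o(nd/k)$ edges. Evaluating this identity at $f\in W'$ completes the proof.
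\end{proof}

Four applications of Lemma~\ref{lem:test} complete Step (S1).

\begin{lemma}\label{lem:core}
Let $n-d\le n'\le n$ and $G'\sim\mathbb{G}(n',p)$. With probability at least $1-n^{-20}$ there is a subgraph $R\subseteq G'$, called a \emph{core}, with the following properties.
\begin{enumerate}
\item[\emph{(R1)}] It has $(1/2-o(1))nd$ edges. Each of its vertices has degree at least $0.9d$ in $R$ and at most $1.1d$ in $G'$.
\item[\emph{(R2)}] Every witness of $G'$ is trivial on $R$.
\item[\emph{(R3)}] For $1\le j\le k$, the graph $\Gamma_j$ on $V(G')$ that joins the ends of each path of length $j$ in $R$ is $\mu_j$-mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
Set aside $8s$ vertices, and expose the graph $H$ on the others. We may assume that it satisfies (P1) and (P2). With probability $1-e^{-\Omega(s)}$, at least $4s$ of the vertices set aside have at least $2q$ neighbours in $H$. Given their sizes, these neighbourhoods are independent and uniform. We generate each of them by drawing a sequence $\mathbf u$ of $2q$ independent uniform vertices, and extending its range at random to the required size. We use these sequences in four rounds of $s$ each.

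At the start of a round we have spaces $W_0\subseteq W\subseteq\F^{E(H)}$ and a set $E'$ of $o(nd/k)$ edges. Every witness of $G'$ restricts to a member of $W$, and every member of $W_0$ is a cut on $H-E'$. Initially $W_0=0$, $W=\F^{E(H)}$ and $E'=\varnothing$. Put $K=\lfloor4\dim(W/W_0)/s\rfloor$, and let $\cP$ be the family of paths of length $\ell$ in $H-E'$. It is almost complete by Lemma~\ref{lem:walks}(b).

For each sequence $\mathbf u$ of the round in turn, replace $W$ by $W\cap B_\cP(\mathbf u)$. Since $W_0\subseteq B_\cP(\mathbf u)$, fewer than $s/4$ of these steps lower the dimension by more than $K$. A step at which the probability assumption of Lemma~\ref{lem:test} fails does so with conditional probability above $1/2$. By Chernoff's inequality, with probability $1-e^{-\Omega(s)}$ that assumption holds at some step. Stop there and apply the lemma, obtaining $W'$ and a new set $E'$. The members of $W'$ that are cuts on $H-E'$ have codimension at most one in $W'$. They form the space $W_0$ of the next round.

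Let $K_i$ be the value of $K$ in round $i$. Then $K_1\le4nd/s=o(d\log n)$, so $K_1\le d^2$, and
\[
K_{i+1}\le\frac4s\Big(\frac{K_in}{d^{0.9}\log n}+1\Big)\le K_id^{-0.9}+o(1).
\]
So the lemma applies in each round, and $K_4=0$. In the fourth round we therefore get $W'=W$. That is, every witness of $G'$ is trivial on $H-E'$.

We may assume that $G'$ also satisfies (P1). Let $X$ be the set of vertices of $H$ with degree below $0.95d$ in $H-E'$ or above $1.1d$ in $G'$. By \eqref{eq:mix}, $|X|=o(n/k)$. Repeatedly add to $X$ a vertex of $H$ with at least $0.05d$ neighbours in $X$. If the size of $X$ doubled, it would at that moment span at least $0.025d|X|$ edges, contrary to \eqref{eq:mix}. So the final set has size $o(n/k)$, and by \eqref{eq:mix} it meets $o(nd/k)$ edges. The graph $R=H-E'-X$ satisfies (R1) and (R2). Property (R3) follows from Lemma~\ref{lem:walks}(b) and (d), since adding $o(n)$ isolated vertices preserves mixing.
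\end{proof}

\subsection{Short cycles}\label{sec:short}

Fix a constant $0<\varepsilon\le10^{-3}$, and then $0<\alpha<1$ with $\alpha\log(e/\alpha)\le\varepsilon^2/4$. Assume that $d_0\le d\le n^{0.6}$, where $d_0=\log n+0.9\log\log n$. Put
\[
d_+=d\Big(1+\frac1{\log n}\Big),\quad p_+=\frac{d_+}{n},\quad \sigma=d-\log n,\quad \rho=\frac\lambda d,\quad z=de^{-(1+\varepsilon)\rho}.
\]
Note that $d_+^k=(1+o(1))d^k$. We treat at once all graphs between $G^-=G(d)$ and $G^+=G(d_+)$. The density bound of Step (S2) is
\begin{equation}\label{eq:dense}
nd\,e^{-(d-z)}\le\log^{30}n.
\end{equation}

\begin{lemma}\label{lem:uncovered}
If \eqref{eq:dense} fails, then with probability $1-O(\log^{-4}n)$ some edge of $G^-$ lies on no $k$-cycle of $G^+$.
\end{lemma}

\begin{proof}
We have $d-z\le\log(nd)-30\log\log n$. If $d>\log^2n$, this gives $\lambda=O(\log n)$. If $d\le\log^2n$, it gives $z\ge1$, so that $\lambda\le d\log d\le\log^3n$.

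Fix a set $S$ of $\lceil n/\log^8n\rceil$ vertices, and expose $H=G^+-S$. By Lemma~\ref{lem:nice}, we may assume that its largest eigenvalue $\Lambda$ is at most $d_++O(1)$. Let $\Gamma$ be the set of ordered pairs joined by a path of length $k-3$ in $H$ (the diagonal, if $k=3$). The degrees in $\Gamma$ have mean at most $\Lambda^{k-3}$ and mean square at most $\Lambda^{2k-6}$.

For distinct $x,y\in S$, let $A_{xy}$ be the event that no $(u,v)\in\Gamma$ has $xu,yv\in E(G^+)$. Let $\beta$ be its probability given $H$. By Jensen's inequality, the expected number of vertices $u$ with $(u,v)\in\Gamma$ for some neighbour $v$ of $y$ is at most $n(1-e^{-(1+\varepsilon)\rho})$. A second use of Jensen's inequality gives
\[
\beta\ge(1-p_+)^{n(1-e^{-(1+\varepsilon)\rho})}=\Omega\big(e^{-(d-z)}\big).
\]
Let $Y$ count the edges $xy$ of $G^-[S]$ for which $A_{xy}$ holds. Its conditional mean is $m=\binom{|S|}{2}p\beta=\Omega(\log^{14}n)$.

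Given $H$, disjoint pairs contribute independently. So the conditional variance of $Y$ is at most $m+|S|^3p^2\,\mathbb{P}(A_{xy}\cap A_{xy'}\mid H)$. If $d\le\log^2n$, this is $O(m\log^2n)$. If $d>\log^2n$, Harris's inequality gives $\beta\ge(1-p_+^2)^{|\Gamma|}$, and Janson's inequality gives
\[
\mathbb{P}(A_{xy}\cap A_{xy'}\mid H)\le\exp\big(-2p_+^2|\Gamma|+O(p_+^3n\Lambda^{2k-6})\big)=O(\beta^2),
\]
since the error term is $O(\lambda^2/d)=O(1)$. In both cases $Y\ge m/2$ with probability $1-O(\log^{-4}n)$.

An edge $xy$ counted by $Y$ can lie on a $k$-cycle only if an $x$--$y$ path of length $k-1$ in $G^+$ passes through a third vertex of $S$. Let $\zeta$ be the probability, given $H$, that such a path exists. Then $\E\zeta=O(k\lambda|S|/n)=O(\log^{-4}n)$. By Harris's inequality, the conditional mean number of edges counted by $Y$ that have such a path is at most $\zeta m$. So there are at least $m/2$ of them with probability at most $2\E\zeta$.
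\end{proof}

We turn to Step (S3). Call a vertex \emph{low} if its degree in $G^-$ is at most $\alpha d$. Let $\mathcal A$ be the event that the following hold.
\begin{enumerate}
\item[(Q1)] $G^-$ satisfies (P1), $\Delta(G^+)\le10d$, and $\Delta(G^+\setminus G^-)\le10d/\log\log n$.
\item[(Q2)] If there is a low vertex, then $\sigma\le\varepsilon^2\log n$. Every $G^+$-neighbour of a low vertex has degree at least $(1-\varepsilon)d$ in $G^-$.
\end{enumerate}
Then $\mathbb{P}(\mathcal A)=1-n^{-\Omega(1)}$. For (Q1), use Lemma~\ref{lem:nice} and Chernoff's inequality. For (Q2), a vertex is low with probability $O(e^{-(1-\varepsilon^2/4)d})$, and it has degree below $(1-\varepsilon)d$ with probability $O(e^{-\varepsilon^2d/2})$. Both bounds hold when one pair is ignored, so union bounds over vertices and edges apply.

A \emph{configuration} is a pair $(G,F)$, where $G^-\subseteq G\subseteq G^+$ and $F$ is a reduced witness of $G$. Let $S$ be a set of at most $3\alpha d$ vertices. For $x\in S$, let $b_x$ be the number of its $G^-$-neighbours outside $S$, and call $x$ \emph{usable} if $\max\{\alpha d/2,10|S|\}\le b_x\le10d$. Call $x,y\in S$ \emph{$j$-linked} if, in every configuration, they are joined by a path of length $j+2$ in $G-F$ with no interior vertex in $S$.

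\begin{lemma}\label{lem:linked}
Suppose that $\lambda\ge\frac12\log n$.
\begin{enumerate}
\item[$(a)$] With probability $1-n^{-\Omega(1)}$, in every configuration some $k$-cycle avoids $F$, and hence every $k$-cycle meets $F$ evenly.
\item[$(b)$] Fix $S$ and $0\le j\le k$, and condition on the labels inside $S$ and on the numbers $b_x$. Let $X,Y\subseteq S$ be disjoint sets of usable vertices. For each $y\in Y$, let $X_y\subseteq X$ have between one and four elements. The probability that $\mathcal A$ holds and no $y\in Y$ is $j$-linked to a member of $X_y$ is at most
\[
\exp\Big(-(1-3\varepsilon)\mu_j\sum_{y\in Y}\sum_{x\in X_y}b_xb_y\Big)+n^{-18}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expose $G^--S$. With probability at least $1-n^{-20}$ it has a core, and we fix one, $R$.

We claim that, if $\mathcal A$ holds, then $F\cap E(R)=\varnothing$ in every configuration. By (R2), $F$ is trivial on $R$. By minimality, $|F|\le e(G)-e(R)=o(nd)$. By \eqref{eq:mix} and (R1), the complement of any cut of $R$ has $\Omega(nd)$ edges, and a cut of $R$ with $o(nd)$ edges has a side $L$ of size $o(n)$. So $F\cap E(R)$ is a cut with such a side $L$. If $L\ne\varnothing$, then (R1) and \eqref{eq:mix} show that this cut has at least $(0.9-o(1))d|L|$ edges. But at most $1.2d|L|$ edges of $G$ leave $L$. This contradicts the minimality of $F$, and proves the claim.

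The neighbourhoods outside $S$ of the vertices of $S$ are independent uniform sets of the given sizes, independent of $R$. List the neighbours of each usable $x$ in random order. Call the first $\lceil\varepsilon b_x\rceil$ of them \emph{early} and the others \emph{late}. By (R3) and Lemma~\ref{lem:sample}, with probability $1-n^{-\omega(1)}$ the following hold for every usable $x$.
\begin{itemize}
\item Any $0.4b_x$ of these neighbours span an edge of $\Gamma_{k-2}$.
\item The early neighbours contain a set, connected in $\Gamma_{k-2}$, such that the set $U_x$ of vertices adjacent to one of its members in $\Gamma_{k-2}$ has size $(1-o(1))n$. We choose $U_x$ as a function of $R$ and the early neighbours.
\item All but $o(b_x)$ late neighbours lie in $U_x$.
\end{itemize}

Assume $\mathcal A$ and consider a configuration. As $\deg_G(x)\le1.2b_x$, at most $0.6b_x$ edges at $x$ lie in $F$. So the first property gives a $k$-cycle through $x$ that avoids $F$. Applying this to all one-element sets $S$, at least one of which is usable, proves (a).

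Since all $k$-cycles now meet $F$ evenly, the second property shows that either all edges from $x$ to $U_x$ lie in $F$, or none does. By the third property, none does. Thus usable vertices $x$ and $y$ are $j$-linked if a path of length $j$ in $R$ joins a late neighbour of $x$ in $U_x$ to a late neighbour of $y$ in $U_y$.

Condition on all early neighbours. For each $y\in Y$, apply Lemma~\ref{lem:sample}(a) to $\Gamma_j$, or to equality if $j=0$. The sample is the concatenation of the lists of late neighbours of the vertices of $X_y$. Take $U=\bigcap_{x\in X_y}U_x$, and let $U'$ be $U_y$ without the early neighbours of $y$. Finally expose the late neighbours of the vertices $y\in Y$, independently. Those of $y$ miss the set given by the lemma with probability at most
\[
\exp\Big(-(1-3\varepsilon)\mu_jb_y\sum_{x\in X_y}b_x\Big)+e^{-\omega(d)}.
\]
Multiplying these bounds and adding the earlier failure probabilities gives (b).
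\end{proof}

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item[$(a)$] If $\lambda>\log^{1.1}n$, then with probability $1-O(\log^{-4}n)$ every graph between $G^-$ and $G^+$ is $k$-spanned.
\item[$(b)$] If $\lambda\le\log^{1.1}n$ and \eqref{eq:dense} holds, then $\lambda\ge\frac12\log n$, and with probability $1-O(\log^{-4}n+e^{-\sigma/3})$ every $k$-covered graph between $G^-$ and $G^+$ is $k$-spanned.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{eq:dense} gives
\begin{equation}\label{eq:lambda}
(1+\varepsilon)\lambda\ge d-z\ge(1-o(1))\log(nd).
\end{equation}
So $\lambda\ge\frac12\log n$ in both parts. We intersect all events below with $\mathcal A$ and with the event of Lemma~\ref{lem:linked}(a). Then no $k$-cycle contains exactly one edge of $F$. In particular, the ends of an edge of $F$ are never $(k-3)$-linked. By Lemma~\ref{lem:basic}(a), it suffices to show that $F=\varnothing$ in all relevant configurations.

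We first set up a bound for low vertices. If there is one, then $d\le2\log n$, so $k\ge5$. Let $x$ be low and let $S=\{x\}\cup N_G(x)$. Put $j=\deg_G(x)\le2\alpha d$, and suppose that $i\ge1$ edges of $F$ meet $x$. Then $i\le j/2$. By (Q2), each $y\in N_G(x)$ is usable and has $b_y\ge(1-2\varepsilon)d$. No $F$-neighbour of $x$ is $(k-4)$-linked to any of the other $j-i$ neighbours.

A given $j$-set can be $N_G(x)$ only if it contains $N_{G^-}(x)$ and lies in $N_{G^+}(x)$. This has probability at most $2p_+^je^{-d}$, and the set can be split in at most $2^j$ ways. Apply Lemma~\ref{lem:linked}(b), where $X$ consists of $\min\{i,4\}$ of the $F$-neighbours, $Y$ consists of the $j-i$ neighbours not joined to $x$ in $F$, and $X_y=X$. It shows that the probability of finding such an $x$, with a given $j$ and with $\min\{i,4\}(j-i)\ge m$, is at most
\begin{equation}\label{eq:low}
2e^{-\sigma}\frac{(2d_+)^j}{j!}\Big(e^{-(1-7\varepsilon)\mu_{k-4}d^2m}+n^{-18}\Big).
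\end{equation}
Summed over $j$, the terms with $n^{-18}$ contribute at most $n^{-13}$.

\medskip
(a) Here $\mu_{k-3}d^2\ge\log^{1.1}n$. Apply Lemma~\ref{lem:linked}(b) to all two-element sets $S$. With probability $1-O(n^{-16})$, any two vertices that are not low are $(k-3)$-linked. Then every edge of $F$ has a low end. If low vertices exist, then $\mu_{k-4}d^2\ge\frac12\log^{0.1}n$. So the sum of \eqref{eq:low} over $j\ge2$, with $m=j/2$, is $O(\log^{-4}n)$.

\medskip
(b) Here $\mu_{k-3}=\rho/d$, and $\mu_{k-4}=\rho/d^2$ if $k\ge4$. In a $k$-covered graph, an edge of $F$ lies on a $k$-cycle, and this cycle contains a second edge of $F$. It therefore suffices to exclude three cases.

\smallskip\noindent\emph{Case 1: two edges of $F$ meet at a low vertex.}
Then $j\ge4$ and $\min\{i,4\}(j-i)\ge2(j-2)$. By \eqref{eq:dense}, $z\le\sigma+30\log\log n\le40\sigma$. Hence $e^{-2(1-7\varepsilon)\rho}\le(40\sigma/d)^{1.95}$. Put $w=2d_+(40\sigma/d)^{1.95}$. Then $d_+w=O(\sigma^2d^{0.05})$, and $w\le\sigma/2$ by (Q2). Apart from the terms with $n^{-18}$, the sum of \eqref{eq:low} over $j\ge4$ is at most
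\[
8e^{-\sigma}d_+^2\sum_{j\ge4}\frac{w^{j-2}}{j!}\le8e^{-\sigma}(d_+w)^2e^w=O\big(\sigma^4d^{0.1}e^{-\sigma/2}\big)=O(e^{-\sigma/3}).
\]
The last step uses $d\le2\log n$ and $\sigma\ge0.9\log\log n$.

\smallskip
In the other two cases $|S|\le k$. The numbers $b_x$ are then independent copies of a binomial variable $b$, which satisfies
\begin{equation}\label{eq:mgf}
\E e^{-tb}\le2e^{-d(1-e^{-t})}\quad(t\ge0),\qquad\mathbb{P}(b<\alpha d/2)\le e^{-0.9d}.
\end{equation}
Let $b'$ be an independent copy of $b$. Put $\kappa(b,b')=e^{-(1-3\varepsilon)\rho bb'/d}$ if $b,b'\ge\alpha d/2$, and $\kappa(b,b')=1$ otherwise. Since $1-e^{-t}\ge\min\{0.7t,0.52\}$ for $t\ge0$, we get
\begin{equation}\label{eq:kappa}
\E[\kappa(b,b')\mid b]\le2e^{-0.69\rho b}+3e^{-0.52d}\qquad\text{if }b\ge\alpha d/2.
\end{equation}

\noindent\emph{Case 2: a $k$-cycle contains two disjoint edges of $F$.}
By concavity, $d(1-e^{-0.69\rho})\ge0.68(d-z)$. So \eqref{eq:lambda}, \eqref{eq:mgf} and \eqref{eq:kappa} give $\E\kappa\le(nd)^{-0.51}$. Apply Lemma~\ref{lem:linked}(b), with $S$ the vertex set of the cycle, to those of the two edges whose ends are usable. Summing over the cycles of $G^+$ and the two edges, the probability of this case is at most
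\[
k^2d_+^k\big((\E\kappa)^2+n^{-18}\big)=O\big(k^2\lambda(nd)^{-0.02}\big)=n^{-\Omega(1)}.
\]

\noindent\emph{Case 3: two edges $xy,xy'$ of $F$ meet at a vertex $x$ that is not low.}
Take $S=\{x,y,y'\}$ and $X=\{x\}$. By Lemma~\ref{lem:linked}(b) and \eqref{eq:kappa}, the probability of this case is
\[
O(nd^2)\Big(\E\big[e^{-1.38\rho b}1_{b\ge\alpha d/2}\big]+e^{-1.04d}+n^{-18}\Big).
\]
The last two terms contribute $n^{-\Omega(1)}$. If $\rho\le0.01$, the expectation is at most $2e^{-1.37\lambda}\le(nd)^{-1.36}$, by \eqref{eq:mgf} and \eqref{eq:lambda}. Also $nd^2\le(nd)^{1.34}$, because $d^2\le n\lambda$. If $\rho>0.01$, then $d\le100\log^{1.1}n$, and the expectation is at most
\[
e^{-0.15\alpha\lambda}\,\E e^{-(1+\varepsilon)\rho b}\le2e^{-0.15\alpha\lambda}e^{-(d-z)}\le\frac{n^{-\Omega(1)}}{nd},
\]
by \eqref{eq:dense}. Either way, the probability of this case is $n^{-\Omega(1)}$.
\end{proof}

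\subsection{Long cycles}\label{sec:long}

Let $G_0=G(\log n)$ and $G_1=G(2\log n)$. Let $\SM$ be the set of vertices of degree at most $(\log n)/10$ in $G_0$, and let $V^\circ$ be the set of the other vertices. The following hold a.a.s.
\begin{enumerate}
\item[(L1)] Both $G_0$ and $G_1$ satisfy \eqref{eq:mix}, and $(\log n)/10<\delta(G_1)\le\Delta(G_1)\le10\log n$.
\item[(L2)] $|\SM|\le n^{0.4}$. In $G_1$, the balls of radius $3$ around the vertices of $\SM$ are disjoint, and each induces a tree.
\end{enumerate}
Indeed, (L1) follows from Theorem~\ref{th:spectral} and Chernoff's inequality. A vertex lies in $\SM$ with probability at most $n^{-0.66}$, even when boundedly many pairs are ignored. So the expected number of paths of length at most $6$ in $G_1$ between two such vertices is at most $n^{-0.32+o(1)}$. Similarly, the expected number of connected unicyclic subgraphs of bounded size that contain one is at most $n^{-0.66+o(1)}$. This gives (L2). The rest of this subsection assumes (L1) and (L2), and is deterministic.

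There is a partition $V^\circ=V_1\cup\dots\cup V_{10}$ into sets of size $(0.1-o(1))n$ such that every vertex of $V^\circ$ has at least $(\log n)/200$ neighbours in each part in $G_0$. To see this, split $V^\circ$ into groups of ten, up to a remainder, and distribute each group among the parts by a random permutation. A vertex fails the condition with probability $n^{-\Omega(1)}$, and this event depends on $O(\log^2n)$ others. So the local lemma applies.

Call a set $X$ \emph{sparse} if $|X|\le n^{0.6}$ and every vertex of $V^\circ$ has at most $k_0$ neighbours in $X$ in $G_0$.

\begin{lemma}\label{lem:paths}
There is an integer $t_0=O(\log n/\log\log n)$ such that the following hold for every sparse set $X$.
\begin{enumerate}
\item[$(a)$] Any two vertices of $V^\circ$ are joined in $G_0$ by paths of every length from $t_0$ to $n/2$, with interior in $V^\circ\setminus X$.
\item[$(b)$] Let $i\in\{1,2\}$. Any family of at most $\sqrt n$ disjoint pairs of vertices of $X\cap V^\circ$ can be joined by disjoint paths of $G_0$ with interior in $V_i\setminus X$.
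\item[$(c)$] Let $G\supseteq G_0$, and let $P_1,\dots,P_r$, where $1\le r\le\sqrt n$, be disjoint paths of $G[X\cup V_1]$, each with two distinct ends in $X\cap V^\circ$. Let $V^+=V^\circ\cup\bigcup_iV(P_i)$. Then for every $n/2\le k\le|V^+|$, some $k$-cycle of $G[V^+]$ contains all these paths.
\end{enumerate}
Moreover, any two vertices of $G_1$ are joined in $G_1$ by paths of every length from $t_0$ to $n-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:mix}, there is a constant $c>0$ such that, if every vertex of a non-empty set $A$ has at least $(\log n)/1000$ neighbours in a set $B$, then
\begin{equation}\label{eq:expand}
|B|\ge c\min\{n,|A|\log n\}.
\end{equation}
Also, all but $o(n)$ vertices have a neighbour in any given set of size $\Omega(n)$. Hence every induced subgraph of $G_0$ with at least $n/20$ vertices and minimum degree at least $(\log n)/300$ satisfies the expansion assumptions of Theorem~\ref{th:ham}, and those of Theorem~\ref{th:link} with $n_0=cn/7$.

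(a) Let $x,y$ be the two vertices, and add them to $X$. Run breadth first searches from $x$ into $V_1\setminus X$ and from $y$ into $V_2\setminus X$. By \eqref{eq:expand}, each has a layer of size $\Omega(n)$ at depth $O(\log n/\log\log n)$. By Theorem~\ref{th:ham}, there is a path through all of $(V_3\cup\dots\cup V_{10})\setminus X$. It has more than $0.7n$ vertices, and all but $o(n)$ of them have neighbours in both layers. So, for each length up to $n/2$, it has a subpath of that length whose ends both have this property. Joining these ends to $x$ and $y$ through the search trees proves (a).

(b) Apply Theorem~\ref{th:link} to the graph induced on $V_i\setminus X$ and the given vertices.

(c) By (b), join the given paths through $V_2\setminus X$ into one path $P$. It has at most $(0.2+o(1))n$ vertices. Choose $Y$ with $V_3\setminus X\subseteq Y\subseteq V^\circ\setminus V(P)$ and $|Y|=k-|V(P)|$. Now apply Theorem~\ref{th:ham} to the graph induced on $Y$ and the ends of $P$.

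The same arguments apply to $G_1$, with a partition of all its vertices and with no small vertices. Part (a) gives the lengths up to $n/2$. For a larger length, apply Theorem~\ref{th:ham} to a set of the right size that contains $V_3$ and the two vertices.
\end{proof}

\begin{lemma}\label{lem:long}
Let $G_0\subseteq G\subseteq G_1$ with $\delta(G)\ge2$. Then the conclusions of Theorem~\ref{th:main} hold for $G$ and every long $k\le n$.
\end{lemma}

\begin{proof}
The set $X_0=\SM\cup N_G(\SM)$ is sparse and has size $o(\sqrt n)$, by (L1) and (L2). Put $V^*=V^\circ$ if $k\le n/2$, and $V^*=V(G)\setminus X_0$ otherwise. Let $f$ be a witness.

We first show that every even cycle $Z=(v_1,\dots,v_{2r})$ of $G[V^*]$ of length at most $6t_0+2$ is the sum of two $k$-cycles. If $k\le n/2$, Lemma~\ref{lem:paths}(a) gives a path of length $k-r$ from $v_1$ to $v_{r+1}$ whose interior avoids $Z$. It forms a $k$-cycle with either half of $Z$.

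If $k>n/2$, put $X=X_0\cup V(Z)$. By Lemma~\ref{lem:paths}(b), join $v_i$ to $v_{2r+2-i}$, for $2\le i\le r$, by disjoint paths through $V_1\setminus X$. Together with $Z$, they form the parity switcher of \cite{CNP}. It has two spanning paths from $v_1$ to $v_{r+1}$. Both use all the joining paths, and they use complementary perfect matchings of $Z$. For each $v\in\SM$, take a path of length two with middle vertex $v$. By Lemma~\ref{lem:paths}(c), some $k$-cycle contains these paths and one spanning path of the switcher. Exchanging the latter for the other one gives a second $k$-cycle, and the two sum to $Z$. So $f(Z)=0$ in both cases.

Next, $f$ takes a single value $c$ on all odd cycles of $G[V^*]$ of length at most $2t_0+1$. By Lemma~\ref{lem:paths}(a), any two such cycles are disjoint from a third one, so it suffices to compare disjoint ones, $Z_1$ and $Z_2$. Join them by two disjoint paths of length $t_0$ in $G[V^*]$ whose interiors avoid both cycles. These split each $Z_i$ into an odd arc and an even arc. The two paths form one even cycle with the odd arcs and another with the even arcs. The sum of these two cycles is $Z_1+Z_2$, so $f(Z_1)=f(Z_2)$.

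The fundamental cycles of a breadth first search tree of $G[V^*]$ have length at most $2t_0+1$. Hence $f+cE(G)$ is a cut on $G[V^*]$. Adding a cut of $G$ to it, we obtain $f'$ which vanishes on $G[V^*]$ and takes the value $kc$ on every $k$-cycle. We have also seen that $G$ has a $k$-cycle.

Suppose that $k\le n/2$. Some $k$-cycle lies in $V^\circ$, so $kc=0$. Any two edges at a vertex $v\in\SM$ lie on a $k$-cycle inside $V^\circ\cup\{v\}$, so $f'$ agrees on them. Thus $f'$ is a cut, and $G$ is $k$-spanned by Lemma~\ref{lem:basic}(a).

Suppose that $k>n/2$. We may assume that $\SM\ne\varnothing$, as otherwise $f'=0$ and $\delta(G)\ge3$. Choose a path $a'avbb'$ for each $v\in\SM$, and a path $a'aa''$ for each remaining $a\in N_G(\SM)$, all with ends in $V^*$. By (L2), these paths are disjoint and their vertices form a sparse set. By Lemma~\ref{lem:paths}(c), they lie on a $k$-cycle, whose other edges must lie in $G[V^*]$. So the sum of $f'$ over these paths is $kc$, however they are chosen.

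Changing one end edge at a time shows that $f'$ is constant on the edges from any $a\in N_G(\SM)$ to $V^*$. After adding another cut, $f'$ is therefore supported on the edges at $\SM$. Changing one of the two edges chosen at $v\in\SM$ shows that $f'$ is constant on the edges at $v$, provided that $\deg_G(v)\ge3$. So, modulo cuts,
\begin{equation}\label{eq:form}
f=cE(G)+\sum_{v:\,\deg_G(v)=2}w_v\{e_v\},\qquad\sum_vw_v=kc,
\end{equation}
where $e_v$ is a fixed edge at $v$ and $w_v\in\F$.

If $k<n$, we may also leave out any one vertex $v$ of degree two, and give each of its neighbours a path $a'aa''$. This shows that $w_v=0$. Hence $f$ is trivial, and $G$ is $k$-spanned.

Finally, let $k=n$, and let $t$ be the number of vertices of degree two. If $t=0$, then $f$ is trivial. If $t\ge1$, then every $f$ as in \eqref{eq:form} is a witness, since a Hamilton cycle uses every $e_v$. Such an $f$ is a cut only if $c$ and all the $w_v$ vanish. Indeed, $G[V^\circ]$ has an odd cycle, and each $v$ lies on a cycle of $G[V^\circ\cup\{v\}]$. So the space of witnesses has dimension $t$ modulo cuts, and this is the codimension of $\cC_n(G)$ in $\cC(G)$.
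\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that a.a.s.\ every graph $G(d)$ with $d\le d_0$ and at least one edge has a vertex of degree one, and so is not $k$-covered for any $k$. A.a.s.\ the first edge is still isolated at time $n^{-1/2}$. For $d\in\{n^{-1/2},1,2,\dots,\lfloor d_0\rfloor\}$, count the vertices of degree one in both $G(d)$ and $G(d+1)$. This count has mean $m=\Theta(nde^{-d})$ and variance $O(m+m^2\log n/n)$. By Chebyshev's inequality, the probabilities that it vanishes sum to $o(1)$.

A.a.s.\ $G(d_0)$ has no isolated vertex. So we need only consider graphs $G(d)$ with $d\ge d_0$ and minimum degree at least two.

For long $k$, Lemma~\ref{lem:long} handles $d\le2\log n$, and shows that $G(2\log n)$ is $k$-spanned. By the last part of Lemma~\ref{lem:paths}, every later edge lies on a $k$-cycle when it is added. So all later graphs are $k$-spanned, by Lemma~\ref{lem:basic}(b).

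For short $k$, cover $[d_0,n^{0.6}]$ by the intervals $[d_i,d_{i+1}]$, where $d_{i+1}=d_i(1+1/\log n)$. There are at most $\log^3n$ pairs $(i,k)$. To each of them one of Lemmas~\ref{lem:uncovered}, \ref{lem:short}(a) and~\ref{lem:short}(b) applies. Outside the exceptional event of that lemma, every $k$-covered graph of the interval is $k$-spanned. The errors $O(\log^{-4}n)$ sum to $o(1)$. Lemma~\ref{lem:short}(b) applies to at most one $k$ for each $i$, since it needs $\frac12\log n\le\lambda\le\log^{1.1}n$. As $d_i-\log n\ge0.9\log\log n+i$, the errors $O(e^{-\sigma/3})$ also sum to $o(1)$.

Finally, a.a.s.\ any two vertices of $G(n^{0.6})$ have at least $n^{0.1}$ common neighbours. They are then joined by paths of all lengths from $2$ to $k_0$. So, for short $k$, this graph is $k$-covered and hence $k$-spanned. By Lemma~\ref{lem:basic}(b), so are all later graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
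A.a.s.\ $\delta(G)\ge2$. Choose the constant $\varepsilon$ of Section~\ref{sec:short} small in terms of $\eta$.

(a) If $k$ is long or $d>n^{0.6}$, the previous proof shows that a.a.s.\ $G$ is $k$-spanned. Otherwise, the case $\lambda\ge\log^2n$ follows from Lemma~\ref{lem:short}(a). In the remaining case, a.a.s.\ all degrees are $(1+o(1))d$. By Lemma~\ref{lem:linked}(b), the probability that the ends of some edge are not $(k-3)$-linked is at most
\[
nd\big(e^{-(1-4\varepsilon)\min\{\lambda,\,d^{5/4}\}}+n^{-18}\big)+o(1)=o(1).
\]
With Lemma~\ref{lem:linked}(a), this shows that a.a.s.\ $G$ has a $k$-cycle and every reduced witness is empty. Now apply Lemma~\ref{lem:basic}(a).

(b) Here $k$ is short and $d\le n^{0.6}$. Since $d-z\le(1+\varepsilon)\lambda$, condition \eqref{eq:dense} fails. By Lemma~\ref{lem:uncovered}, a.a.s.\ some edge lies on no $k$-cycle. By Lemma~\ref{lem:paths}, (L2) and $\delta(G)\ge2$, every edge lies on an even cycle. An even cycle through the uncovered edge belongs to $\cW_k(G)$ but not to $\cC_k(G)$.
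\end{proof}

\end{document}
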